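\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Provable long-time evolution of disordered spins with\\
renormalization circuits and neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burau and Heyl combined a strong-disorder renormalization group with a deep
network and found numerically that this captures long-time quantum dynamics. We
give a version of their scheme with a proof. Consider $N$ spins in any dimension
$d$, with random fields or Ising bonds of order one and arbitrary local
couplings of strength $\eps$. Whenever $Nt/\delta\le\exp[c\ln^2(1/\eps)]$, we
construct without training a network that represents the full state at time $t$
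after a quench from any product state, with error $\delta$ in norm. Amplitudes
and samples cost $O(N(Nt/\delta)^\gamma)$ operations, where $\gamma$ can be made
arbitrarily small by lowering $c$. Nothing is assumed about localization or
level statistics. For $d\ge2$ the best earlier guarantee concerned local
observables and times $\exp[c\ln^{1+1/d}(1/\eps)]$. The exponent 2 is sharp, in
the sense that by time $\exp[C\ln^2(1/\eps)]$ couplings adapted to the disorder
can reproduce the dynamics of any transverse-field Ising model. As an
application we prove quasi-localization of the two-dimensional random Ising
model at both weak and strong fields.
\end{abstract}

\maketitle

\textit{Introduction.}
Strong disorder slows quantum dynamics down, and slow dynamics ought to be
easier to compute. Real-space renormalization groups (RGs) make this expectation
concrete by removing fast couplings through local rotations
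\cite{vosk,pekker,imbrie}. Burau and Heyl \cite{bh} turned such an RG into a
circuit for the time evolution and trained an artificial neural network
\cite{carleo} to absorb the circuit gate by gate. They reached long times in
one- and two-dimensional random Ising models, with a reported learning effort at
most quadratic in the number of spins. Their evidence is numerical. Neither the
error of the RG nor the network size needed for a given accuracy is bounded in
advance.

Rigorous results cover parts of this picture. For chains, many-body localization
has been proved under an assumption on level statistics or for heavy-tailed weak
links, with consequences for classical simulation \cite{imbrie,borgnia,lla}. The
algorithm of Ref.~\cite{ehrenberg} takes the diagonalizing circuit as its input.
That of Ref.~\cite{zhao} treats localized fermions in any dimension, up to times
of about the inverse interaction strength. Let $\eps$ be the ratio of coupling
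to disorder, and $\lambda=\ln(1/\eps)$. De Roeck \emph{et al.}~\cite{deroeck}
proved quasi-localization of chains up to times $\exp(c\lambda^{2-a})$, $a>0$.
In general dimension, the strongest result we know is due to McDonough, Lemm and
Lucas \cite{mll}. Besides a velocity bound valid at all times, they obtain a
logarithmic light cone up to times $\exp(c\lambda^{1+1/d})$, within which local
observables cost $\exp[O(\ln^dt)]$. On the network side, Yang
\emph{et al.}~\cite{yang} assume short-range conditional correlations and
represent the moduli of the amplitudes with width $N^{O(\ln^{d-1}N)}$.

Here we construct a network of nearly linear size for the entire wave function,
phases included, up to times $\exp(c\lambda^2)$ in every dimension. We first
build an RG circuit with a controlled remainder, in which many-body resonances
are treated exactly. We then replace each training step by an explicit local
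formula. Finally, we show that at times $\exp(C\lambda^2)$ disorder no longer
constrains the dynamics in the worst case.

Let $\Lambda$ be a connected subgraph of $\mathbb Z^d$, or of a $d$-dimensional
torus, with $N$ sites and Pauli operators $X_x,Z_x$. We study $H=H_0+V$ with
\begin{equation}\label{model}
H_0=\sum_xh_xZ_x+\sum_{\langle xy\rangle}J_{xy}Z_xZ_y,\quad V=\sum_YV_Y .
\end{equation}
Here $|h_x|,|J_{xy}|\le1$. Either the fields or the bonds are independent random
variables with densities at most $\varrho$, and the other family is fixed. Each
Hermitian $V_Y$ acts on a connected set $Y$ of at most $k_0$ sites, and
$\|V_Y\|\le\eps$. The perturbation may depend on the disorder. All constants
depend only on $d,k_0,\varrho$.

The Ising model of Ref.~\cite{bh} has random $\sigma^z\sigma^z$,
$\sigma^x\sigma^x$ and $\sigma^x$ terms of strengths $J$, $J^{(x)}$ and $h$. On
the spin-glass side it has the form \eqref{model} with
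$\eps=\max(h,J^{(x)})/J$. On the paramagnetic side, with $J^{(x)}\le h$, it has
this form with $\eps=J/h$ after exchanging the $x$ and $z$ axes.

\textit{Representing the evolved state.}
Write $\psi(t)=e^{-iHt}\psi_0$, and let $s$ label the $Z$ basis. We count
operations on real numbers, with matrix diagonalization costing a polynomial in
the matrix size.

\begin{theorem}\label{main}
There are $c,C,\eps_0>0$ with the following property. Let $\eps\le\eps_0$,
$t_*\ge1$ and $0<\delta<1$ satisfy
\begin{equation}\label{window}
Q:=Nt_*/\delta\le e^{c\lambda^2},
\end{equation}
and put $D=\exp[C(1+\lambda^{-1}\ln Q)^2]$. With probability at least $1-\delta$
over $H_0$, the following holds for all $V$, all product states $\psi_0$ and all
$|t|\le t_*$.

(a) An explicit network, depending on random seeds drawn once, computes the
amplitudes of a vector $\tilde\psi$ with
$\mathbb E\|\tilde\psi-\psi(t)\|^2\le\delta^2$. Building it and evaluating an
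amplitude take $ND$ operations.

(b) With $ND$ operations one can sample a distribution within total variation
distance $\delta$ of $|\langle s|\psi(t)\rangle|^2$.

(c) With $ND/\delta^2$ operations one can estimate any Pauli string, of any
weight, to within $C\delta$ with probability at least $3/4$.
\end{theorem}

Throughout the window, $D\le e^{2C}Q^{2Cc}$, and $c$ may be lowered at will. If
$Q$ is bounded by a fixed power of $1/\eps$, then $D$ is a constant and the cost
is linear in $N$. For local observables the restriction on $N$ is removed below.

The proof uses the parameters
\begin{equation}\label{param}
n=\lceil8\lambda^{-1}\ln Q\rceil+2,\quad K=\kappa n,\quad\Delta=\eps^{1/4},
\end{equation}
where $\kappa=(2d+1)k_0$. They are the order of the RG, the size of its largest
terms, and the resonance threshold. Note that $\eps^{n/8}\le\eps^{1/4}/Q$.
Finitely many counting factors $e^{O(n)}$ will occur. We choose $c$ and $\eps_0$
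so small that each of them is at most $\eps^{-1/8}$.

\textit{Renormalization group with a remainder bound.}
Let $s^F$ be the configuration $s$ with the spins in $F$ flipped. The flip
changes $H_0$ by
\begin{equation}\label{omega}
\omega_F(s)=-2\sum_{x\in F}h_xs_x
-2\sum_{\langle xy\rangle\in\partial F}J_{xy}s_xs_y,
\end{equation}
where $\partial F$ consists of the bonds with exactly one end in $F$. A nonempty
$F$ is \emph{resonant} if it lies in a connected set of at most $K$ sites and
$|\omega_F(s)|<\Delta$ for some $s$. A site is \emph{active} if it belongs to a
resonant set. As in Refs.~\cite{imbrie,deroeck}, we remove the nonresonant flips
by Schrieffer--Wolff rotations \cite{sw}.

\begin{lemma}\label{rg}
There is a circuit $U$ of depth $e^{O(n)}$ with gates $e^{S_{j,Y}}$, where
$1\le j\le n$ and $S_{j,Y}=-S_{j,Y}^\dagger$ acts on a connected set $Y$ with
$|Y|\le\kappa j$, such that for every $x$
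\begin{equation}\label{rgbound}
\sum_{Y\ni x}\|S_{j,Y}\|\le\eps^{j/2},\quad
\|UHU^\dagger-H'\|\le N\eps^{n/2}.
\end{equation}
Here $H'$ is a sum of Hermitian terms, one for each connected set of at most $K$
sites, that flip only active spins. Computing $U$ and $H'$ takes $Ne^{O(n)}$
operations.
\end{lemma}

The proof is in Appendix A. We call the gates of $U$ and $U^\dagger$
\emph{weak}. The gain in time over Ref.~\cite{mll} has a simple source. We test
only the $e^{O(K)}$ flips that perturbation theory can generate near a site,
whereas a ball of radius $K$ has $e^{O(K^d)}$ levels.

\textit{Resonant clusters and time-dependent gates.}
Link two active sites if their distance is at most $2K$, and call the resulting
components \emph{clusters}. Appendix B proves the following.

\begin{lemma}\label{clusters}
With probability at least $1-N\eps^{n/8}\ge1-\delta$, every cluster has at most
$Kn$ sites.
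\end{lemma}

This event depends only on $H_0$, and we assume it from now on. For a cluster
$\Gamma$, let $\Gamma^+$ be the set of sites within distance $K$ of it. These
sets are disjoint and have diameter at most $w=4K^2n$. Let $H_\Gamma$ collect
the terms of $H'$ that meet $\Gamma$. It acts on $\Gamma^+$ and flips only spins
in $\Gamma$. All other terms of $H'$ are diagonal and involve only inactive
spins. Therefore $T=e^{-iH't}$ is a product of commuting gates: one gate
$e^{-iH_\Gamma t}$ per cluster, and diagonal phase gates. Only one of these
gates touches any given active site. By Eq.~\eqref{rgbound},
\begin{equation}\label{circuit}
\|e^{-iHt}-U^\dagger TU\|\le Nt_*\eps^{n/2}\le\delta/2 .
\end{equation}

The circuit $U^\dagger TU=G_M\cdots G_1$ has depth $e^{O(n)}$ and
$M\le Ne^{O(n)}$ gates, each of diameter at most $w$. A gate flips spins only in
its \emph{target} $A$, which is $Y$ for a weak gate, $\Gamma$ for a cluster
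gate, and empty for a phase gate. Once the other spins are fixed, the gate is a
matrix of size at most $2^{Kn}=e^{O(n^2)}$, which we compute on demand.

\textit{Constructing the network.}
The key fact is that measuring a neighborhood of a target leaves the target in a
nearly pure state, which can be computed locally.

\begin{lemma}\label{screen}
Let $\phi$ be the output of the circuit on $\psi_0$, with any subset of the
gates omitted. Let $A$ be a nonempty target. There is a set $B$ of
$\mathrm{poly}(n)$ sites, disjoint from $A$ and containing all other sites
within distance $w$ of $A$, with the following property. For each configuration
$b$ on $B$, one can compute a unit vector $u_b$ on $A$ in $e^{O(n^2)}$
operations such that $\Pi=\sum_b\ket{u_b}\bra{u_b}\otimes\ket b\bra b$ obeys
\begin{equation}
\|(1-\Pi)\phi\|\le\eta:=10\,\eps^{n/8}.
\end{equation}
\end{lemma}

The proof, in Appendix C, surrounds $A$ by $n$ shells. Switching off the weak
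gates in any one shell removes the entanglement that survives the measurement. A
holomorphic two-copy measure of this entanglement therefore has a zero of order
$n$, and the Schwarz lemma bounds it. Analyticity in a small coupling is a
familiar tool in simulation \cite{bgm,wild}. Here no zero-free region is needed,
so amplitudes may vanish and the gates of $T$ may be far from the identity.

We now prove Theorem \ref{main}(a). Let $\phi_k=G_k\cdots G_1\psi_0$, and apply
Lemma \ref{screen} to $\phi_{k-1}$ and the target of $G_k$. Write $s=(a,b,e)$
for the spins in $A$, in $B$, and elsewhere. Then
$G_k=\sum_bG_{k,b}\otimes\ket b\bra b$, and we set $v_b=G_{k,b}u_b$. Draw an
independent seed $\xi_k$ uniformly from $[0,1]$. Let $a_k(b)$ be the
configuration that $\xi_k$ selects from the cumulative distribution of
$|u_b|^2$. The $k$th layer is the linear map
\begin{equation}\label{layer}
(L_kf)(a,b,e)=\frac{v_b(a)}{u_b(a_k(b))}\,f(a_k(b),b,e).
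\end{equation}
For a phase gate we take $L_k=G_k$, which causes no error. The network state is
$\tilde\psi=L_M\cdots L_1\psi_0$.

To evaluate $\tilde\psi(s)$, a single configuration passes through the layers.
Each layer reads a few spins, overwrites those in $A$, and contributes one
factor. The total cost is $Me^{O(n^2)}\le ND$.

Two properties control the error. First, $L_k\Pi=G_k\Pi$, because a vector in the
range of $\Pi$ has the form $u_b(a)y(b,e)$. Second, for any fixed $f$,
\begin{equation}\label{contract}
\mathbb E\|L_kf\|^2=\sum_{b,e}\ \sum_{a:\,u_b(a)\ne0}|f(a,b,e)|^2\le\|f\|^2 .
\end{equation}
Small denominators in Eq.~\eqref{layer} thus do not amplify earlier errors in
mean square. With $\tilde\psi_k=L_k\cdots L_1\psi_0$,
\begin{align*}
\tilde\psi_k-\phi_k={}&L_k(\tilde\psi_{k-1}-\phi_{k-1})\\
&+(L_k-G_k)(1-\Pi)\phi_{k-1}.
\end{align*}
Since $\xi_k$ is independent of $\tilde\psi_{k-1}$, each layer adds at most
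$2\eta$ to the root-mean-square error. Finally,
$2M\eta\le20\eps^{1/8}\delta\le\delta/2$, and Eq.~\eqref{circuit} gives (a).

For (b) we use gate-by-gate sampling \cite{bgl}. The use of short-range
measurement-induced entanglement for sampling goes back to
Refs.~\cite{napp,watts}. Draw $s$ from $|\psi_0|^2$, and at each gate replace $a$
by a sample from $|v_b|^2$. This stochastic map sends $|\Pi\phi_{k-1}|^2$ exactly
to $|G_k\Pi\phi_{k-1}|^2$. These two measures lie within $\ell^1$ distance
$2\eta$ of $|\phi_{k-1}|^2$ and $|\phi_k|^2$, respectively. Each gate therefore
adds at most $2\eta$ in total variation, which proves (b). Part (c) follows from
(a) and (b), see Appendix D.

\textit{Sharpness of the time scale.}
The construction stops at order $n\propto\lambda$, where the $e^{O(n)}$
available flips make resonances typical. These resonances can indeed be used to
undo the disorder.

Let $H_0=\sum_xh_xZ_x$, with independent fields uniform in $[-1,1]$, and let
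$k_0=3$. Take a box $\Lambda'\subset\mathbb Z^d$ with $m\le1/\eps$ sites. Form
$\Lambda$ by stretching one direction, so that each site $\alpha\in\Lambda'$
becomes a row of $k$ spins.

\begin{theorem}\label{sharp}
For small $\eps$ there are $k=O(\lambda)$ and $\theta=e^{O(\lambda^2)}$ such that
the following holds with probability at least $1-\eps$. There is an isometry $I$
that encodes the two $Z$ states of each site of $\Lambda'$ as two opposite
configurations of its row. For every
\[
H_{\rm I}=\sum_{\langle\alpha\beta\rangle}J'_{\alpha\beta}Z_\alpha Z_\beta
+\sum_\alpha g_\alpha X_\alpha
\]
with couplings in $[-1,1]$, there is a $V$ as in Eq.~\eqref{model}, computable in
$\mathrm{poly}(1/\eps)$ operations, with
\[
\|e^{-iH\theta\tau}I-Ie^{-iH_{\rm I}\tau}\|\le\eps
\quad\text{for }|\tau|\le1/\eps .
\]
\end{theorem}

The proof is in Appendix E. Taking $m=1$, $g=1$ and $\tau=\pi/2$ reverses a whole
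row of spins in time $e^{O(\lambda^2)}$. Taking $\eps=1/m$ gives a reduction. If
Theorem \ref{main}(b) held with a sufficiently large constant in place of $c$,
even at cost $\mathrm{poly}(Q)$, one could sample any transverse-field Ising
quench of $m$ spins from a $Z$ configuration, up to time $m$, in
$e^{O(\ln^2m)}$ operations. This includes clean models in two and three
dimensions, for which we know of no such algorithm.

\textit{Applications.}
For local questions the system may be infinite. The following is proved in
Appendix D.

\begin{corollary}
Consider Eq.~\eqref{model} on $\mathbb Z^d$, with $\eps$ small, $t_*\ge1$ and
$0<\delta<1$. Suppose $t_*/\delta\le e^{c'\lambda^2}$ for a small constant $c'$,
and put $\ell=1+\lambda^{-1}\ln(t_*/\delta)$.

(a) With probability at least $1-\delta$ over $H_0$, a given Pauli string of
bounded diameter can be estimated as in Theorem \ref{main}(c) with
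$\delta^{-2}e^{O(\ell^2)}$ operations.

(b) For a given site $x$, with probability at least $1-\eps^{1/8}$ and for all
$|t|\le t_*$,
\[
\|Z_x(t)-Z_x\|\le8\sqrt\eps+O(\delta).
\]
On the same event, every operator of norm one at $x$ evolves to within
$O(\delta)$ of an operator supported within distance $O(\ell)$ of $x$.
\end{corollary}

Part (b) extends the range of the logarithmic light cone from distances of order
$\lambda^{1/d}$ \cite{mll} to distances of order $\lambda$. In particular,
connected correlations between typical sites build up from a product state at
most logarithmically fast, in agreement with the spin-glass cones seen in
Ref.~\cite{bh}. Together with Theorem \ref{sharp}, it shows that the time for
which random fields protect a typical spin against every perturbation is
$\exp[\Theta(\lambda^2)]$, in all dimensions.

For the two-dimensional Ising model at $h\gg J$, part (b) proves the
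magnetization plateau found numerically in Ref.~\cite{bh}. At $h\ll J$ that work
saw a fast decay of the transverse magnetization and noted its consistency with
thermalization. Part (b) shows that for small enough $h/J$ almost all
$\sigma^z_x$ remain frozen up to $Jt=\exp[c'\ln^2(J/h)]$, with a smaller $c'$.
The system is thus quasi-localized on this side too.

\textit{Conclusion.}
An RG circuit and a deep network provably capture the full state of strongly
disordered spins in any dimension, at nearly linear cost, for
$Nt/\delta\le\exp[c\ln^2(1/\eps)]$. The result is asymptotic. We have not
optimized $\eps_0$, and we make no claim at the moderate couplings simulated in
Ref.~\cite{bh}. Our layers also differ from the ones trained there, so the
convergence of that training remains unproved. Finally, the perturbation in
Theorem \ref{sharp} is adapted to the disorder. For a fixed perturbation,
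localization may last longer, as is expected in chains. How much longer it can
last in two dimensions is left open.

\appendix

\section*{A. Remainder of the renormalization}

We prove Lemma \ref{rg}. Throughout the appendices we use that a site lies in
$e^{O(K)}$ connected sets of at most $K$ sites.

\emph{Norms.} Consider sums $\Phi=\sum_Y\Phi_Y$ over connected sets, with
$\Phi_Y=\sum_FX^Ff_{Y,F}$. Here $X^F$ flips $F$, and $f_{Y,F}$ is a function of
the $Z_x$ with $x\in Y$. We require $Y$ to contain $F$ and all its neighbors, a
form of the strong support of Ref.~\cite{verreet}. Put
\[
|\Phi_Y|=\sum_F\max|f_{Y,F}|,\quad
\|\Phi\|_{\rm loc}=\max_x\sum_{Y\ni x}|\Phi_Y| .
\]
The norm $|\cdot|$ is submultiplicative and dominates the operator norm. The
commutator of terms on overlapping sets $Y,Y'$ is assigned to $Y\cup Y'$. If the
sets in $\Phi$ and $\Phi'$ have at most $K$ sites, summing
$2|\Phi_Y||\Phi'_{Y'}|$ gives
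\begin{equation}\label{comm}
\|[\Phi,\Phi']\|_{\rm loc}\le4K\|\Phi\|_{\rm loc}\|\Phi'\|_{\rm loc}.
\end{equation}
This bounds a sum of absolute values, so it also covers any subfamily of the
commutators. After adding neighbors, the sets in $V$ have at most $\kappa$ sites,
and $\|V\|_{\rm loc}\le C_0\eps$ for a constant $C_0$.

Let $\mathcal P$ keep the terms for which $F$ is empty or resonant. Let
$\mathcal R$ annihilate those terms and send every other $X^Ff$ to
$X^Ff/\omega_F$. Both maps preserve $Y$, and
\[
[H_0,\mathcal R\Phi_Y]=(1-\mathcal P)\Phi_Y,\quad
|\mathcal R\Phi_Y|\le|\Phi_Y|/\Delta .
\]
Since $\omega_F(s^F)=-\omega_F(s)$, the map $\mathcal R$ turns Hermitian terms
into anti-Hermitian ones.

\emph{Construction.} Conjugate $H_0+zV$ by the gates $e^{z^jS_{j,Y}}$ in order of
increasing $j$. For each $j$, color the sets $Y$ with $e^{O(n)}$ colors so that
overlapping sets have different colors, and apply one color after another. This
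gives the stated depth.

The coefficient of $z^j$ is $[S_j,H_0]+W_j$, where $S_j=\sum_YS_{j,Y}$ and $W_j$
involves only $V$ and lower generators. Set $S_{j,Y}=\mathcal RW_{j,Y}$, so that
the coefficient becomes $\mathcal PW_j$. By induction, terms of order $j$ live on
at most $\kappa j$ sites. We take $z=1$ in the circuit and
$H'=H_0+\sum_{j\le n}\mathcal PW_j$.

\emph{Bounds.} Every contribution to $W_j$ is a nested commutator of generators,
with a coefficient of modulus at most one. It starts either from a term of $V$,
or from $[S_{i,Y},H_0]=-(1-\mathcal P)W_{i,Y}$ followed by at least one more
generator. Each sequence of generators occurs at most once. Let $\beta=4K/\Delta$
and $y(z)=\beta\sum_{j\le n}\|W_j\|_{\rm loc}z^j$. By Eq.~\eqref{comm}, each
further generator contributes at most a factor $y$. Hence the coefficients of $y$
are bounded by those of
\begin{equation}\label{major}
\frac{\beta C_0\eps z+y(z)^2}{1-y(z)} .
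\end{equation}
The $j$th coefficient of this series involves only lower coefficients of $y$.

Put $z_0=1/(8\beta C_0\eps)\ge\eps^{-1/2}$. If a partial sum of $y(z_0)$ is at
most $1/4$, then the next is at most $(1/8+1/16)/(3/4)=1/4$. Thus $y(z_0)\le1/4$,
and
\[
\|S_j\|_{\rm loc}\le\frac{z_0^{-j}}{4\beta\Delta}\le\eps^{j/2}.
\]

For the remainder, conjugate by one gate at a time and discard all orders above
$n$ immediately. Consider a gate $e^S$ of order $j$ and a retained term $\Phi$ of
order $i$, possibly $H_0$. Let $q$ be the least integer with $i+qj>n$. By
Taylor's formula and unitarity, the discarded part has norm at most
$\|\mathrm{ad}_S^q\Phi\|/q!$. Later gates do not change this norm.

Every commutator in $\mathrm{ad}_S^q\Phi$ is taken between terms of order at most
$n$, so Eq.~\eqref{comm} applies. These nested commutators are distinct, and they
are counted by the orders above $n$ of Eq.~\eqref{major}, divided by $\beta$.
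Their norms therefore sum to at most $Nz_0^{-n}/(4\beta)\le N\eps^{n/2}$.

The same procedure computes $U$ and $H'$. It stores one matrix for each pair
$(j,Y)$, and each gate updates $e^{O(n)}$ matrices of size at most $2^K$.
\hfill$\square$

\section*{B. Counting resonances}

We prove Lemma \ref{clusters}. If a cluster has more than $Kn$ sites, some ball
of radius $2K^2n$ contains more than $Kn$ active sites. We can then choose
resonant sets $F_1,\dots,F_n$ meeting this ball, each containing a site outside
the earlier ones. Their indicator vectors are linearly independent modulo 2.
Their union has at most $Kn$ sites, so it is not $\Lambda$.

The map $F\mapsto\partial F$ is linear modulo 2. Its kernel is
$\{\emptyset,\Lambda\}$ because $\Lambda$ is connected. Thus the $\partial F_i$
are independent modulo 2 as well.

Fix configurations $s^{(1)},\dots,s^{(n)}$. By Eq.~\eqref{omega}, the quantities
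$\omega_{F_i}(s^{(i)})/2$ are affine functions of the random couplings with
integer coefficients. For either kind of disorder, some $n\times n$ minor of the
coefficient matrix is odd, and so has modulus at least one. Condition on the
couplings outside this minor and change variables. The probability that
$|\omega_{F_i}(s^{(i)})|<\Delta$ for all $i$ is then at most $(\varrho\Delta)^n$.

There are $N$ balls. For each $i$ there are $e^{O(n)}$ choices of $F_i$ and of
the spins on $F_i$ and its neighbors. The total probability is at most
$N(e^{O(n)}\Delta)^n\le N\eps^{n/8}$. \hfill$\square$

\section*{C. Screening by measured shells}

We prove Lemma \ref{screen}. Let $r(x)$ be the distance from $x$ to $A$, and
define the shells
\[
\Sigma_i=\{(2i-1)w<r\le2iw\},\quad1\le i\le n .
\]
No gate meets two shells. Let $\Omega$ be the union of $\{r\le(2n+2)w\}$ and all
sets $\Gamma^+$ that meet it, and put $B=\Omega\setminus A$. Every $\Gamma^+$
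lies either inside or outside $\Omega$.

\emph{Step 1: labeling the outer gates.} The claim depends only on the reduced
state on $\Omega$. We may therefore omit the weak gates whose distance from
$\Omega$ exceeds $w$ times the circuit depth. Only $e^{O(n)}$ weak gates remain.

Expand each of them as $e^S=1+\sum_Pc_PP$ in Pauli strings, where
$\sum_P|c_P|\le4^K\eps^{1/2}$. We call the choice of a term $c_PP$ an
\emph{insertion}. Summed over all remaining weak gates, both $\|S\|$ and
$\sum_P|c_P|$ total at most
\[
p:=\eps^{1/4}.
\]
Patterns with exactly $q$ insertions thus have total weight at most $p^q/q!$.
Those with more than $n$ insertions have total weight at most $p^n$.

A weak gate is \emph{inner} if it meets $\{r\le2nw\}$, and \emph{outer}
otherwise. Expanding only the outer gates gives $\phi=\sum_\tau c_\tau\phi_\tau$,
with unit vectors $\phi_\tau$ and $\sum_\tau|c_\tau|\le e^p\le2$. Introduce
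orthonormal labels $\ket\tau$ and set
\[
\chi=\sum_\tau|c_\tau|^{1/2}\phi_\tau\otimes\ket\tau .
\]
Let $\chi_b=\langle b|\chi\rangle$, and let $\rho_b$ be its unnormalized reduced
matrix on $A$. For any choice of the $u_b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{flag}
\begin{split}
\|(1-\Pi)\phi\|^2&\le2\|(1-\Pi)\chi\|^2\\
&=2\sum_b\big(\tr\rho_b-\bra{u_b}\rho_b\ket{u_b}\big).
\end{split}
\end{equation}

\emph{Step 2: the $\rho_b$ are nearly of rank one.} Multiply the generator of
every weak gate meeting $\Sigma_i$ by a complex number $z_i$. This defines an
entire function $\chi(\mathbf z)$, with $\|\chi(\mathbf z)\|^2\le2e^2$ when all
$|z_i|\le1/p$. Let $\mathsf S_A$ swap two copies of $A$, and set
\[
\Xi_b(\mathbf z)=(1-\mathsf S_A)\,\chi_b(\mathbf z)\otimes\chi_b(\mathbf z).
\]
The family $\Xi=(\Xi_b)_b$ is entire. In the norm $\sum_b\|\Xi_b\|$ it is at most
$2\|\chi(\mathbf z)\|^2<30$ on this polydisc.

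We claim that $\Xi=0$ whenever some $z_i=0$. In that case only gates of $T$ act
on $\Sigma_i$. Divide the gates into those that meet $\{r\le(2i-1)w\}$ and the
rest. The first class is supported in $\{r\le2iw\}\subset\Omega$. The second
class contains all outer insertions and does not touch $A$.

A site shared by the two classes lies in $\Sigma_i$ and belongs to two gates of
$T$, so it is inactive. Every gate conserves $Z$ at such a site, and we may fix
its value to that in $b$ throughout the circuit. The two classes then act on
disjoint sets of spins of a product state. All spins of the first class, other
than those in $A$, are projected onto $b$. Consequently
$\langle b|\phi_\tau(\mathbf z)\rangle$ is a vector on $A$ that does not depend
on $\tau$, tensored with a vector on $\Lambda\setminus\Omega$. So
$\chi_b(\mathbf z)$ is a product between $A$ and the rest, which proves the
claim.

Every monomial in the Taylor series of $\Xi$ therefore contains all the $z_i$,
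and $\Xi(z,\dots,z)$ vanishes to order at least $n$ at $z=0$. Apply the Schwarz
lemma on $|z|\le1/p$ to each linear functional of norm one. This gives
$\sum_b\|\Xi_b\|\le30p^n$ at $z=1$. At that point,
\[
\|\Xi_b\|^2=2(\tr\rho_b)^2-2\tr\rho_b^2\ge(\tr\rho_b-\|\rho_b\|)^2,
\]
because $\tr\rho_b^2\le\|\rho_b\|\tr\rho_b$. Hence
\begin{equation}\label{rank}
\sum_b(\tr\rho_b-\|\rho_b\|)\le30p^n .
\end{equation}

\emph{Step 3: choosing $u_b$.} Expand the inner gates of $\phi_\tau$ and keep the
patterns with at most $n$ inner insertions. The resulting vector obeys
$\|\phi'_\tau-\phi_\tau\|\le p^n$. Define
\[
\rho'_b=\sum_\tau|c_\tau|\,\tr_{\Lambda\setminus\Omega}
\langle b|\phi'_\tau\rangle\langle\phi'_\tau|b\rangle,
\]
where the sum is restricted to patterns $\tau$ with at most $n$ insertions. The
restriction costs at most $p^n$ in trace norm. Replacing $\phi_\tau$ by
$\phi'_\tau$ costs at most $3p^n|c_\tau|$ for each $\tau$. Thus
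$\sum_b\|\rho'_b-\rho_b\|_1\le7p^n$.

Let $u_b$ be a leading eigenvector of $\rho'_b$. Then
$\bra{u_b}\rho_b\ket{u_b}\ge\|\rho_b\|-2\|\rho'_b-\rho_b\|$. Equations
\eqref{flag} and \eqref{rank} give
\[
\|(1-\Pi)\phi\|^2\le2(30+14)p^n\le\eta^2 .
\]

\emph{Step 4: cost.} There are $e^{O(n^2)}$ retained patterns. Each gives a state
$P_2T'P_1\psi_0$, where $P_1,P_2$ are Pauli strings up to a phase and $T'$ is a
product of gates of $T$. An amplitude of this state is a product of single-site
amplitudes, one amplitude per cluster, and phases. Each factor costs $e^{O(n^2)}$
operations.

Inner insertions lie in $\{r\le(2n+1)w\}$, and no $\Gamma^+$ crosses the boundary
of $\Omega$. The factors that involve spins outside $\Omega$ therefore depend
neither on the spins in $A$ nor on the inner pattern. For fixed $b$ and $\tau$
they form a unit vector on $\Lambda\setminus\Omega$. Indeed, up to
configuration-dependent phases, they are the amplitudes of Pauli strings and
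cluster gates applied to the initial product state there.

The partial trace in $\rho'_b$ thus amounts to omitting these factors. Only
$e^{O(n)}$ factors remain, and $\rho'_b$ has size at most $2^{Kn}$. Computing and
diagonalizing it takes $e^{O(n^2)}$ operations. \hfill$\square$

\section*{D. Observables and the infinite lattice}

\emph{Theorem \ref{main}(c).} We use a bounded estimator, in the spirit of
Ref.~\cite{nest}. A Pauli string acts as $O\ket s=o(s)\ket{\bar s}$, with
$|o(s)|=1$ and $o(\bar s)=o(s)^*$. Define
\[
g(s)=\frac{2\operatorname{Re}[\tilde\psi(\bar s)^*o(s)\tilde\psi(s)]}
{|\tilde\psi(s)|^2+|\tilde\psi(\bar s)|^2}\in[-1,1],
\]
with $0/0=0$. Since $g(\bar s)=g(s)$, we have
$\bra{\tilde\psi}O\ket{\tilde\psi}=\sum_s|\tilde\psi(s)|^2g(s)$.

With probability at least $8/9$ the seeds give $\|\tilde\psi-\psi(t)\|\le3\delta$.
The distribution in (b) is then within $O(\delta)$ of $|\tilde\psi|^2$ in
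$\ell^1$. The mean of $g$ under it is therefore within $O(\delta)$ of the exact
expectation. By Chebyshev's inequality, $\lceil\delta^{-2}\rceil$ samples give
this mean to within $3\delta$ with probability at least $8/9$. \hfill$\square$

\emph{The corollary.} By the Lieb--Robinson bound \cite{lr}, a local operator of
norm one evolves for $|t|\le t_*$, up to an error $\delta$, as it would in a
surrounding cube of side $O(t_*+\ln\delta^{-1})$. Take a cube of side
$\lceil C_1t_*/\delta\rceil$ with $C_1$ large. Then Eq.~\eqref{window} holds,
$n=O(\ell)$, and $N>K$.

For (a), keep only the $e^{O(n)}$ gates in the backward light cone of the
observable. Lemma \ref{screen} and the network construction apply to this
subcircuit, which involves $e^{O(n)}$ spins. Color each set $Y$ by its
coordinates modulo $2K$. Every gate is then determined by the couplings within
distance $O(w)$ of it, so the rest of the cube is never examined.

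For (b), note that no resonant set equals $\Lambda$, since $N>K$. The estimate of
Appendix B for a single set shows that, with probability at least
$1-e^{O(n)}\Delta\ge1-\eps^{1/8}$, no site within distance $2K$ of $x$ is active.
Then $[T,Z_x]=0$. Also, $\|[U,Z_x]\|\le2\sum_j\eps^{j/2}\le4\sqrt\eps$. With
Eq.~\eqref{circuit} this proves the first claim.

Next, let $O$ be supported on a set $R$ of $\mathrm{poly}(n)$ sites. Conjugate it
by $U$ or $U^\dagger$, discarding orders above $n$ as in Appendix A. The retained
part is supported within distance $K$ of $R$. Give order $j$ the weight
$\eps^{-j/4}$. Each commutator then multiplies the weighted sum of norms by at
most $2(|R|+K)\sum_j\eps^{j/4}\le1/2$. The discarded part thus has norm at most
$2\eps^{n/4}\|O\|$. Apply this before and after conjugating by $T$. Only
commuting phase gates meet the ball of radius $K$ around $x$, so $T$ adds at most
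$K$ to the radius. The final radius is $3K=O(\ell)$. \hfill$\square$

\emph{Finite precision.} Moving the unit vectors $u_b$ and $v_b$ by $\eta$
preserves Eq.~\eqref{contract} and adds $O(\eta)$ to the error per layer. Their
squared moduli and the seeds can therefore be taken dyadic, with $O(\lambda^2)$
bits. Relative accuracy $\delta/M$ suffices for the factors in Eq.~\eqref{layer}.
Each layer is then a Boolean circuit, and hence a network of threshold neurons,
of size $e^{O(n^2)}\mathrm{poly}(\lambda)$.

\section*{E. Embedding an arbitrary Ising model}

We prove Theorem \ref{sharp} using a domain-wall clock and a second-order gadget,
both standard in Hamiltonian complexity \cite{kkr}. We also use Lueker's theorem
on number partitioning \cite{lueker}: there are $C_2,c_2>0$ such that, for
independent $h_i$ uniform in $[-1,1]$,
\[
\mathbb E\min_{\sigma\in\{\pm1\}^k}\Big|\sum_{i=1}^k\sigma_ih_i\Big|
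\le C_2e^{-c_2k}.
\]
Let $k$ be a large multiple of $\lambda$, rounded up. By Markov's inequality and
a union bound, with probability at least $1-\eps$ every row has signs for which
$E=\sum_i\sigma_ih_i$ obeys $|E|\le\eps/4$. Exhaustive search over the
$2^k=\mathrm{poly}(1/\eps)$ choices finds them.

\emph{One row.} Put $\nu_i=(1-\sigma_iZ_i)/2$. For $0\le j\le k$, let $\ket j$ be
the configuration with $\nu_i=1$ exactly for $i\le j$. The isometry $I_\alpha$
maps spin up to $\ket0$ and spin down to $\ket k$. Add to the fields the terms
\begin{align*}
&-E\sigma_1Z_1+\mu\sum_{i=1}^{k-1}\nu_i(1-\nu_{i+1})\\
&+\frac\eps2\sum_{i=2}^{k-1}\nu_{i-1}X_i(1-\nu_{i+1}).
\end{align*}
The resulting Hamiltonian annihilates $\ket0$ and $\ket k$. On the span of
$\ket1,\dots,\ket{k-1}$ it acts as a real tridiagonal matrix $\mathcal J$, with
off-diagonal entries $\eps/2$ and a uniform diagonal shift $\mu$.

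Since $\mathcal J$ has $k-1$ eigenvalues, some $\mu\in[0,\eps/2]$ places all of
them at distance at least $\eps/(4k)$ from zero. Also $\|\mathcal J\|\le2k$. By
the cofactor formula, $R=\mathcal J^{-1}$ obeys
\[
\|R\|\le\frac{4k}\eps,\quad
|R_{1,k-1}|=\frac{(\eps/2)^{k-2}}{|\det\mathcal J|}
\ge\Big(\frac\eps{4k}\Big)^k .
\]
Choose real $f,f'$ with $|f|=|f'|$ and $-ff'R_{1,k-1}=g_\alpha/\theta$, and add
\begin{align*}
&fX_1(1-\nu_2)+f'\nu_{k-1}X_k\\
&+f^2R_{11}(1-\nu_1)+f'^2R_{k-1,k-1}\nu_k .
\end{align*}
Call the full Hamiltonian of the row $H_\alpha$. Direct substitution gives
\begin{align*}
H_\alpha(\ket0-fR\ket1)&=(g_\alpha/\theta)\ket k,\\
H_\alpha(\ket k-f'R\ket{k-1})&=(g_\alpha/\theta)\ket0 .
\end{align*}
Let $\hat I_\alpha$ map spin up and spin down to the two vectors in parentheses.
Then $\theta H_\alpha\hat I_\alpha=g_\alpha I_\alpha X$, and
\[
\|\hat I_\alpha-I_\alpha\|\le|f|\,\|R\|\le
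\zeta:=\theta^{-1/2}(4k/\eps)^{k/2+1}.
\]
Because $k=O(\lambda)$, we can choose $\theta=e^{O(\lambda^2)}$ so that
$\zeta\le\eps^5$.

\emph{Coupling the rows.} For neighboring rows $\alpha,\beta$, pick one adjacent
pair of sites $x\in\alpha$, $y\in\beta$ and add
$\theta^{-1}J'_{\alpha\beta}\sigma_x\sigma_yZ_xZ_y$. On the range of
$I=\bigotimes_\alpha I_\alpha$, this acts exactly as
$\theta^{-1}J'_{\alpha\beta}Z_\alpha Z_\beta$. All added terms act on connected
sets of at most three sites, and those on any one set have total norm at most
$\eps$. They form the required $V$.

The map $\hat I=\bigotimes_\alpha\hat I_\alpha$ satisfies
$\|\hat I-I\|\le2m\zeta$. Comparing the $O(m)$ row and bond terms one by one
gives $\|\theta H\hat I-\hat IH_{\rm I}\|=O(m^2\zeta)$. By Duhamel's formula,
\[
\|e^{-iH\theta\tau}I-Ie^{-iH_{\rm I}\tau}\|
=O\big((1+|\tau|)m^2\zeta\big).
\]
For $m,|\tau|\le1/\eps$ this is $O(\eps^2)$, which is below $\eps$ for small
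$\eps$. \hfill$\square$

\end{document}
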